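\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.54cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Testing Quantum Mutual Information,\\ With and Without Entangled Measurements}
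\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many copies of an unknown state $\rho_{AC}$ are needed to decide whether it is a product state or has quantum mutual information at least $\eps$. For local dimensions $d_A\ge d_C$, the answer is $\min\{d_Ad_C/\eps^2,\ d_A^{3/2}d_C^{1/2}/\eps\}$ with collective measurements. This is tight up to constants when the gap is stated in fidelity. With adaptive single-copy measurements we prove a lower bound of order $\min\{(d_Ad_C)^{3/2}/\eps^2,\ d_A^{9/4}d_C^{3/4}/\eps\}$. In the same model, testing equivalence of two unknown $d$-dimensional states in fidelity requires order $\min\{d^{3/2}/\eps^2,\ d^{9/4}/\eps\}$ copies. Both single-copy bounds match algorithms of Seyfried, Sen and Tomamichel, who asked whether those algorithms are optimal and whether equivalence testing is harder than certification.

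The main technical ingredient is a proof, by integration by parts under the posterior, that an adaptive tester with $o(d^3)$ single copies cannot aim its measurements at the kernel of a random state of rank $d/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Quantum property testing asks how many copies of an unknown state it takes to decide whether the state has a given property. The answer is often far below the cost of tomography, and it depends on whether the copies may be measured jointly or only one at a time \cite{OW15,BOW19,BCL20,CHLL22}.

One of the most basic properties is the absence of correlations between two subsystems $A$ and $C$. The standard measure of correlation is the mutual information, so the natural task is to distinguish $I(A\!:\!C)=0$ from $I(A\!:\!C)\ge\eps$. For probability distributions on alphabets of sizes $d_A\ge d_C$, Seyfried, Sen and Tomamichel \cite{SST25} showed that this task has sample complexity
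\begin{equation}\label{eq:classical}
\widetilde\Theta\left(\min\left\{\frac{d_A^{2/3}d_C^{1/3}}{\eps^{4/3}},\ \frac{d_A^{3/4}d_C^{1/4}}{\eps}\right\}\right).
\end{equation}
Their key idea is to learn each marginal only coarsely, and to let the \emph{product} of the two estimates guide a reduction to $\ell_2$ testing. Their matching lower bound hides a light correlated part behind a heavy uncorrelated part that is random on $A$ and uniform on $C$.

The quantum problem is not treated in \cite{SST25}. Flammia and O'Donnell \cite{FO24} gave a tester with collective measurements, and a single-copy tester appeared in \cite{SST26}. Neither came with a general matching lower bound. We carry both halves of the idea of \cite{SST25} over to quantum states and close the gap in both models. With collective measurements the sample complexity is (Result~\ref{res:coll})
\[
\widetilde\Theta\left(\min\left\{\frac{d_Ad_C}{\eps^2},\ \frac{d_A^{3/2}d_C^{1/2}}{\eps}\right\}\right),
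\]
and we prove both bounds. With adaptive single-copy measurements it is (Result~\ref{res:single})
\[
\widetilde\Theta\left(\min\left\{\frac{(d_Ad_C)^{3/2}}{\eps^2},\ \frac{d_A^{9/4}d_C^{3/4}}{\eps}\right\}\right),
\]
where the lower bound is ours and the upper bound is that of \cite{SST26}. The same lower bound settles single-copy equivalence testing in fidelity (Result~\ref{res:eq}).

The lower bounds need new arguments. A classical hard instance splits into independent rows, which can be analyzed one by one. In the quantum instance the heavy part occupies a random subspace, and the tester may adapt its measurements in order to avoid that subspace.

Section~\ref{sec:overview} states the results and outlines the methods, and Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:reduction} passes from mutual information to the Bures distance, and Section~\ref{sec:upper} gives the collective tester. Section~\ref{sec:lower} reduces the lower bounds to two claims, which are proved in Sections~\ref{sec:coll} and~\ref{sec:single}. Three short calculations are deferred to Appendix~\ref{app:calc}.

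\section{Overview of Results}\label{sec:overview}

\subsection{Problem Setup}

\begin{definition}[Mutual information and Bures distance]
Let $\KL(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$ be the relative entropy. The \emph{mutual information} (MI) of $\rho_{AC}$ is
\[
I(A\!:\!C)_\rho:=\KL(\rho_{AC}\|\rho_A\otimes\rho_C)=\min_{\sigma_A,\sigma_C}\KL(\rho_{AC}\|\sigma_A\otimes\sigma_C).
\]
The \emph{squared Bures distance} of positive semidefinite matrices is
\[
\B^2(P,Q):=\tr P+\tr Q-2\|\sqrt P\sqrt Q\|_1 .
\]
\end{definition}

For states, $\B^2$ is within a factor of two of the infidelity, whether or not the fidelity is defined with a square. A tester must answer correctly with probability at least $2/3$ on every input that lies in one of the two classes it is asked to distinguish.

\begin{problem}[Independence testing in fidelity]\label{prob:ind}
Given copies of a state $\rho_{AC}$ on $\mathbb C^{d_A}\otimes\mathbb C^{d_C}$, distinguish (i) $\rho_{AC}=\rho_A\otimes\rho_C$ from (ii) $\B^2(\rho_{AC},\rho_A\otimes\rho_C)\ge\eps$. The least sufficient number of copies is $\SC_{\rm Ind}(\eps,d_A,d_C)$.
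\end{problem}

\begin{problem}[MI testing]\label{prob:mi}
In the same setting, distinguish (i) $I(A\!:\!C)_\rho=0$ from (ii) $I(A\!:\!C)_\rho\ge\eps$. The least sufficient number of copies is $\SC_{\rm MI}(\eps,d_A,d_C)$.
\end{problem}

\begin{problem}[Equivalence testing in fidelity]\label{prob:eq}
Given copies of two unknown states $\rho,\sigma$ on $\mathbb C^d$, distinguish (i) $\rho=\sigma$ from (ii) $\B^2(\rho,\sigma)\ge\eps$. The least sufficient number of copies is $\SC_{\rm Eq}(\eps,d)$.
\end{problem}

A superscript indicates the measurement model. A \emph{collective} tester applies an arbitrary measurement to all copies at once. A \emph{single-copy} tester measures one copy per round and keeps only classical information. It may choose each measurement according to the earlier outcomes. As in \cite{SST26}, a single-copy tester for Problem~\ref{prob:ind} or~\ref{prob:mi} may request, in each round, a copy of either $\rho_{AC}$ or $\rho_A\otimes\rho_C$. Our lower bounds therefore also cover testers that only receive $\rho_{AC}$.

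Throughout, $d_A\ge d_C\ge2$ and $0<\eps\le\eps_0$, where $\eps_0$ is a small absolute constant. We put
\[
f_g(\eps,d_A,d_C):=\min\left\{\frac{(d_Ad_C)^g}{\eps^2},\ \frac{(d_A^3d_C)^{g/2}}{\eps}\right\}.
\]

\subsection{The Results in Context}

\begin{result}[Collective measurements]\label{res:coll}
For Problems~\ref{prob:ind} and~\ref{prob:mi},
\[
\SC^{\rm coll}_{\rm Ind}(\eps,d_A,d_C)=\Theta\big(f_1(\eps,d_A,d_C)\big),\qquad
\SC^{\rm coll}_{\rm MI}(\eps,d_A,d_C)=\widetilde\Theta\big(f_1(\eps,d_A,d_C)\big).
\]
\end{result}

For $d_A=d_C=d$, the tester of \cite{FO24} uses $\widetilde O(d^{5/2}/\eps)$ copies, while Result~\ref{res:coll} gives $\widetilde\Theta(d^2/\eps)$. For a qubit $C$ and small $\eps$, the cost $d_A^{3/2}/\eps$ is polynomially below the cost $d_A^2/\eps$ of learning $\rho_A$. The upper bound $O(d_Ad_C/\eps^2)$ is known from testing in trace distance \cite{BOW19,Yu21}. Hard instances for the trace distance only give the lower bound $\Omega(d_Ad_C/\eps)$.

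\begin{result}[Single-copy measurements]\label{res:single}
For Problems~\ref{prob:ind} and~\ref{prob:mi},
\[
\SC^{\rm single}_{\rm MI}(\eps,d_A,d_C)\ \ge\ \SC^{\rm single}_{\rm Ind}(\eps,d_A,d_C)=\Omega\big(f_{3/2}(\eps,d_A,d_C)\big).
\]
\end{result}

By \cite[Theorem~1.3]{SST26}, $\SC^{\rm single}_{\rm MI}=\widetilde O(f_{3/2})$. Hence both complexities are $\widetilde\Theta(f_{3/2})$. That work establishes optimality when $d_A=\widetilde\Theta(d_C)$ and leaves the general case open.

\begin{result}[Equivalence testing]\label{res:eq}
For Problem~\ref{prob:eq} with $d\ge4$,
\[
\SC^{\rm single}_{\rm Eq}(\eps,d)=\Omega\left(\min\left\{\frac{d^{3/2}}{\eps^2},\ \frac{d^{9/4}}{\eps}\right\}\right).
\]
\end{result}

The same expression is an upper bound up to logarithmic factors \cite[Theorem~1.2]{SST26}. To our knowledge, the best earlier adaptive lower bound came from \emph{certification}, where $\sigma$ is known and the complexity is $\widetilde\Theta(d^{3/2}/\eps)$ \cite{CHLL22,SST26}. Equivalence testing is thus harder than certification by a factor $\min\{1/\eps,d^{3/4}\}$, up to logarithms. Results~\ref{res:single} and~\ref{res:eq} answer the second open question of \cite{SST26}.

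For \emph{non-adaptive} measurements, \cite{SST26} proves an $\widetilde\Omega(1/\eps^2)$ lower bound for qubits. The report \cite{Sen26} announces dimension-dependent non-adaptive bounds, including $\Omega((d_Ad_C)^{3/2}/\eps^2)$ for independence testing when $d_A$ is large enough. Those bounds do not apply to adaptive testers. Result~\ref{res:eq} shows that for $\eps\ge d^{-3/4}$ adaptivity does not improve on the non-adaptive rate $d^{3/2}/\eps^2$.

\subsection{Methods}

\paragraph{Reduction to the Bures distance:} Mixing each marginal with a little white noise bounds the mutual information by $\B^2$ times a logarithm. This step is known \cite{FO24,SST25}, and we include a short proof.

\paragraph{The tester:} Building on \cite{DK16}, the tester of \cite{SST25} sorts the pairs $(a,c)$ into a grid of buckets according to the estimated marginals, and runs one $\ell_2$ test per bucket. A single-copy version with quantum buckets is developed in \cite{SST26}, where it is remarked that the framework should also suit joint measurements. We replace the grid by one weight matrix, essentially $\alpha\otimes\gamma$. Here $\alpha$ and $\gamma$ approximate the marginals in the positive semidefinite order, and they come from the relative-error tomography of \cite{PSTW26}. A two-sample form of the $\chi^2$ observable of \cite{BOW19} then tests all cells of the grid at once. No eigenspaces need to be aligned, and no logarithm is lost.

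\paragraph{Lower bounds:} Our hard states imitate those of \cite{SST25,DK16}. The heavy part is $\tau\otimes\Id/d_C$, where $\tau$ is a random state of half rank. The light part has weight $\eta$ and carries a Gaussian perturbation, as in \cite{CHLL22}. On the kernel of $\tau$ the perturbation has constant relative size, so it contributes order $\eta$ to $\B^2$. We show that a tester with too few copies to learn $\tau$ does no better than if $\tau$ were maximally mixed, in which case the contribution would be of order $\eta^2$.

For collective measurements we combine a quantum second-moment bound \cite{OWa25} with an operator inequality obtained from Jucys--Murphy elements. These elements were used for other testing lower bounds in \cite{FOW26}.

For single copies we integrate by parts under the posterior twice. The first integration bounds an inverse moment of the likelihood of the next outcome, which says that the measurement is not aimed at the kernel. The second bounds the posterior mean of the perturbation. The method is related to the van Trees inequality \cite{GL95} and to Fisher-information bounds for tomography \cite{GM00,KLMR26,NZ26}. As far as we know, the inverse-moment estimate (Lemma~\ref{lem:kernel}) is new.

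\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_p$ for Schatten norms, $\|\cdot\|$ for the operator norm, and $\preceq$ for the positive semidefinite order. Matrix spaces carry the real inner product $\langle X,Y\rangle=\operatorname{Re}\tr X^\dagger Y$. The symbol $\lesssim$ hides an absolute constant. Tildes hide factors polylogarithmic in the dimensions and $1/\eps$.

\begin{fact}[see \cite{BJL19,Wat18}]\label{fact:bures}
$\B$ is a metric on positive semidefinite matrices. Its square is homogeneous of degree one, additive over direct sums, and non-increasing under channels. For matrices $X,Y$ of the same shape, $\B(XX^\dagger,YY^\dagger)\le\|X-Y\|_2$. In particular, $\B^2(P,P+Q)\le\tr Q$ for $P,Q\succeq0$.
\end{fact}

\begin{fact}[see {\cite[Section~2]{FO24}}]\label{fact:kl}
For states $\rho,\sigma$, let $H^2=\|\sqrt\rho-\sqrt\sigma\|_2^2$. Then $\B^2(\rho,\sigma)\le\|\rho-\sigma\|_1$, and
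\[
\B^2(\rho,\sigma)\le H^2\le2\B^2(\rho,\sigma),\qquad H^2\le\KL(\rho\|\sigma)\le\Big(2+\log\frac1{\lambda_{\min}(\sigma)}\Big)H^2 .
\]
\end{fact}

The last inequality, for $\sigma\succ0$, is \cite[Proposition~2.12]{FO24} applied to the Nussbaum--Szko\l a distributions of $\rho$ and $\sigma$.

Let $\omega\succ0$ have eigenvalues $\omega_i$, and let $\Delta$ be Hermitian. Working in an eigenbasis of $\omega$, define the weighted squared $\ell_2$ norm
\begin{equation}\label{eq:chi}
\chi_\omega(\Delta):=\sum_{i,j}\frac{2|\Delta_{ij}|^2}{\omega_i+\omega_j}=\max_{L=L^\dagger}\big\{2\tr\Delta L-\tr\omega L^2\big\}.
\end{equation}
The maximum is attained at $L_{ij}=2\Delta_{ij}/(\omega_i+\omega_j)$. We need two standard properties for matrices of arbitrary trace. They are proved in Appendix~\ref{app:calc}.

\begin{lemma}\label{lem:chi}
(i) If $\omega'\succeq\kappa\omega$ with $\kappa>0$, then $\chi_\omega(\Delta)\ge\kappa\chi_{\omega'}(\Delta)$. (ii) If $P\succeq0$ and $Q\succ0$, then $\B^2(P,Q)\le\chi_Q(P-Q)$.
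\end{lemma}

The symmetric group acts on $(\mathbb C^d)^{\otimes n}$ by permuting the factors. Its isotypic components are indexed by Young diagrams $\lambda$ with $n$ boxes. Let $\ell(\lambda)$ be the number of rows.

\begin{fact}\label{fact:sym}
\begin{enumerate}[label=(\roman*)]
\item \cite{OV96} For $U\subset[n]$ and $i\notin U$, let $J_{U,i}=\sum_{j\in U}(i\,j)$. This is conjugate to a Jucys--Murphy element. Its eigenvalues on the component $\lambda$ are contents of boxes of $\lambda$, so they are at least $1-\ell(\lambda)$.
\item (See \cite{OW15}.) Measure $\lambda$ on $n$ copies of a state. Then $\ell(\lambda)$ is distributed as the length of the longest strictly decreasing subsequence of $n$ letters drawn independently from the spectrum of the state. A union bound gives $\Pr[\ell(\lambda)\ge k]\le\binom nk/k!\le(e^2n/k^2)^k$.
\end{enumerate}
\end{fact}

\section{Reducing MI Testing to Testing in \texorpdfstring{$\B^2$}{B2}}\label{sec:reduction}

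\begin{theorem}\label{thm:reduction}
There is an absolute constant $c>0$ such that, with $\nu=c\eps/\log(d_Ad_C/\eps)$, in both measurement models
\[
\SC_{\rm Ind}(\eps,d_A,d_C)\le\SC_{\rm MI}(\eps,d_A,d_C)\le\SC_{\rm Ind}(\nu,d_A,d_C).
\]
\end{theorem}

\begin{proof}
Let $\sigma=\rho_A\otimes\rho_C$. The first inequality holds because $\B^2(\rho,\sigma)\le I(A\!:\!C)_\rho$. For the second, suppose $\B^2(\rho,\sigma)<\nu$, and put
\[
\sigma'=\big((1-\nu)\rho_A+\nu\Id/d_A\big)\otimes\big((1-\nu)\rho_C+\nu\Id/d_C\big)=(1-\nu)^2\sigma+Q,\qquad Q\succeq0 .
\]
Fact~\ref{fact:bures}, applied to the block rows $X=[\sqrt\sigma,\,0]$ and $Y=[(1-\nu)\sqrt\sigma,\,\sqrt Q]$, gives $\B^2(\sigma,\sigma')\le\nu^2+\tr Q=2\nu$. So $\B^2(\rho,\sigma')\le6\nu$, and Fact~\ref{fact:kl} yields
\[
I(A\!:\!C)_\rho\le\KL(\rho\|\sigma')\le12\nu\big(2+\log(d_Ad_C/\nu^2)\big).
\]
This is less than $\eps$ if $c$ is small.
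\end{proof}

\section{Independence Testing with Collective Measurements}\label{sec:upper}

\begin{theorem}\label{thm:upper}
$\SC^{\rm coll}_{\rm Ind}(\eps,d_A,d_C)=O\big(f_1(\eps,d_A,d_C)\big)$.
\end{theorem}

Together with Theorem~\ref{thm:reduction}, this gives the upper bounds in Result~\ref{res:coll}.

\subsection{Subroutines}

The first subroutine learns a marginal up to a constant factor above a cut-off.

\begin{lemma}\label{lem:learn}
There are a constant $K_0\ge1$ and an algorithm that, from $N$ copies of a $d$-dimensional state $\tau$, outputs a Hermitian matrix $\alpha$ such that with probability at least $0.99$,
\[
\tau+\tfrac dN\Id\ \preceq\ \alpha\ \preceq\ K_0\big(\tau+\tfrac dN\Id\big).
\]
\end{lemma}

\begin{proof}
The relative error bound of \cite{PSTW26} provides an absolute constant $K$ and an estimate $\hat\tau$ such that, with probability $0.99$, every unit vector $w$ satisfies
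\[
|\langle w|\hat\tau-\tau|w\rangle|\le K\sqrt{\tfrac dN\big(\langle w|\tau|w\rangle+\tfrac dN\big)} .
\]
We may take $\hat\tau$ Hermitian. The right side is at most $\frac12\langle w|\tau|w\rangle+\frac{K^2+1}2\cdot\frac dN$. So $\alpha=2\hat\tau+(K^2+2)\frac dN\Id$ works with $K_0=2K^2+3$.
\end{proof}

The second subroutine is a weighted $\ell_2$ test. Its observable and variance estimate follow \cite{BOW19}, where $\sigma$ is known and the weight is $\sigma$ itself.

\begin{lemma}\label{lem:weighted}
Let $\theta\in(0,1]$, and let $\omega\succeq(\theta/D)\Id$ be a known $D\times D$ matrix. Let $\rho,\sigma$ be unknown states with $\sigma\preceq\omega$. Then $O(D/\theta)$ copies of each suffice to distinguish $\rho=\sigma$ from $\chi_\omega(\rho-\sigma)\ge\theta$ with probability $0.9$.
\end{lemma}

\begin{proof}
Put $\Delta=\rho-\sigma$ and $\chi=\chi_\omega(\Delta)$, and let $L$ be the maximizer in \eqref{eq:chi}. Then $\Delta=(\omega L+L\omega)/2$ and $\tr\omega L^2=\chi$, so $\|L\|^2\le D\chi/\theta$. In an eigenbasis of $\omega$ define
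\[
F=\sum_{i,j}\frac2{\omega_i+\omega_j}\,|i\rangle\langle j|\otimes|j\rangle\langle i| .
\]
This operator is Hermitian and symmetric in its two registers. It satisfies
\[
\tr_2[F(\Id\otimes\Delta)]=L,\qquad \tr[F(\Delta\otimes\Delta)]=\chi,\qquad F^2\preceq\omega^{-1}\otimes\omega^{-1}.
\]
Take $n$ pairs of registers, where register $k$ holds $\rho$ and register $k'$ holds $\sigma$. Measure the observable
\[
Z=\binom n2^{-1}\sum_{k<l}H_{kl},\qquad H_{kl}=F_{kl}+F_{k'l'}-F_{kl'}-F_{k'l},
\]
and accept if the outcome is below $\theta/2$. We have $\E Z=\chi$.

Terms $H_{kl}$ with disjoint index pairs are uncorrelated. Averaging $H_{kl}$ over pair $l$ leaves $L_k-L_{k'}$. Two terms that share exactly one index therefore have covariance $\Var_\rho L+\Var_\sigma L$. Since $\rho+\sigma\preceq2\omega+\Delta$, this covariance is at most
\[
\tr(2\omega+\Delta)L^2=2\chi+\tr\omega L^3\le\chi\big(2+\sqrt{D\chi/\theta}\big)=:v_1 .
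\]
For a single term,
\[
\E H_{kl}^2\le4\tr\big[F^2(\rho+\sigma)^{\otimes2}\big]\le4\big(\tr\omega^{-1}(\rho+\sigma)\big)^2\le4\big(2D+D\sqrt{\chi/\theta}\big)^2=:v_2 .
\]
The last step uses $\sum_i|\Delta_{ii}|/\omega_i\le(\chi\sum_i\omega_i^{-1})^{1/2}$. Counting terms gives $\Var Z\le4v_1/n+4v_2/n^2$. For $n\ge KD/\theta$ with $K\ge2$, it follows that $\Var Z\lesssim\max\{\chi,\theta\}^2/K$. Chebyshev's inequality completes the proof when $K$ is a large constant.
\end{proof}

\subsection{The Independence Tester}

Write $\sigma=\rho_A\otimes\rho_C$. A copy of $\sigma$ is obtained from two copies of $\rho=\rho_{AC}$ by discarding one subsystem of each. Set
\[
N=\Big\lceil\frac{d_A^{3/2}d_C^{1/2}}\eps\Big\rceil,\qquad \kappa=\sqrt{\frac{d_C}{d_A}},\qquad \theta=\frac{\kappa\eps}{256K_0^2}.
\]

\begin{algo}[Independence testing in $\B^2$]\label{alg:main}\leavevmode
\begin{enumerate}[nosep]
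\item Apply Lemma~\ref{lem:learn} to $N$ copies of $\rho_A$ and to $N$ copies of $\rho_C$. Call the outputs $\alpha$ and $\gamma$. Reject if either is not positive semidefinite.
\item Set $\omega=\alpha\otimes\gamma+\eps\,\Id/(d_Ad_C)$.
\item Run the test of Lemma~\ref{lem:weighted} with parameters $\omega,\theta$ on fresh copies of $\rho$ and $\sigma$, and return its answer.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Two unknown $D$-dimensional states can be tested for equality against trace distance $\eps$ with $O(D/\eps^2)$ copies \cite{BOW19}. Since $\B^2(\rho,\sigma)\le\|\rho-\sigma\|_1$, this gives the first term of $f_1$. Algorithm~\ref{alg:main} uses $O(N+d_Ad_C/\theta)=O(N)$ copies, so it remains to prove that it is correct.

With probability $0.98$ both calls in Step~1 succeed, and we assume that they do. Then $\sigma\preceq\omega$ and $\omega\succeq\theta\,\Id/(d_Ad_C)$, so Lemma~\ref{lem:weighted} applies. We must show that $\B^2(\rho,\sigma)\ge\eps$ implies $\chi_\omega(\rho-\sigma)\ge\theta$.

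The choice of $N$ gives $d_A/N\le\eps/(\kappa d_A)$ and $d_C/N\le\eps/d_C$. Thus only the larger subsystem costs a factor $\kappa$:
\[
\frac{\kappa}{K_0^2}\,\omega\ \preceq\ \Big(\rho_A+\frac\eps{d_A}\Id\Big)\otimes\Big(\rho_C+\frac\eps{d_C}\Id\Big)+\frac{\eps}{d_Ad_C}\Id\ =:\ \sigma+64Q .
\]
Here $Q\succ0$ and $\tr Q\le\eps/16$. By Fact~\ref{fact:bures}, $\B(\rho+Q,\sigma+Q)\ge\sqrt\eps-2\sqrt{\eps/16}=\sqrt\eps/2$. Moreover, $\sigma+Q\succeq\kappa\omega/(64K_0^2)$. Both parts of Lemma~\ref{lem:chi} now give
\[
\chi_\omega(\rho-\sigma)\ge\frac\kappa{64K_0^2}\,\chi_{\sigma+Q}(\rho-\sigma)\ge\frac\kappa{64K_0^2}\,\B^2(\rho+Q,\sigma+Q)\ge\theta .\qedhere
\]
\end{proof}

\section{Lower Bounds for Independence and Equivalence Testing}\label{sec:lower}

\begin{theorem}\label{thm:lower}
$\SC^{\rm coll}_{\rm Ind}=\Omega(f_1)$ and $\SC^{\rm single}_{\rm Ind}=\Omega(f_{3/2})$.
\end{theorem}

With Theorems~\ref{thm:reduction} and~\ref{thm:upper}, this completes Results~\ref{res:coll} and~\ref{res:single}.

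\begin{corollary}[Result~\ref{res:eq}]
For $d\ge4$, $\SC^{\rm single}_{\rm Eq}(\eps,d)=\Omega(\min\{d^{3/2}/\eps^2,\ d^{9/4}/\eps\})$.
\end{corollary}

\begin{proof}
Take $d_A=\lfloor d/2\rfloor$ and $d_C=2$, and embed $AC$ in $\mathbb C^d$. An equivalence tester run on $\rho_{AC}$ and $\rho_A\otimes\rho_C$ is a single-copy tester for Problem~\ref{prob:ind}.
\end{proof}

\subsection{Description of the Hard States}\label{sec:hard}

We first build an instance in which $A$ has a large dimension $d$. From now on,
\[
D=d\,d_C,\qquad r=\lfloor d/2\rfloor,\qquad 1/d\le\eta\le1/2 .
\]
Terms $o(1)$ tend to zero as $d\to\infty$, uniformly in the other parameters.

Let $V$ be the real space of Hermitian matrices $G$ on $AC$ with $\tr_AG=0$ and $\tr_CG=0$. The orthogonal projection onto $V$ is $P_V=(\mathrm{id}-\mathcal E_A)(\mathrm{id}-\mathcal E_C)$, where $\mathcal E_A$ and $\mathcal E_C$ average over unitary conjugations of one subsystem. Hence $P_V$ increases any Schatten norm by a factor of at most $4$, and $P_V(\Id)=0$.

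For a nonzero $W\in\mathbb C^{d\times r}$ and for $G\in V$ with $\|G\|\le1/2$, define the states
\begin{equation}\label{eq:hard}
\tau=\frac{WW^\dagger}{\|W\|_2^2},\qquad
\sigma_W=\Big((1-\eta)\tau+\eta\frac{\Id}d\Big)\otimes\frac{\Id}{d_C},\qquad
\rho_{W,G}=\sigma_W+\frac\eta DG .
\end{equation}
The product of the marginals of $\rho_{W,G}$ is $\sigma_W$.

We draw $W$ and $G$ from Gaussian laws with a soft cut-off. Let $W_0$ have independent centered complex Gaussian entries of variance $1/r$. Let $G_0$ have independent $N(0,\zeta^2/D)$ coordinates in an orthonormal basis of $V$, where $\zeta=1/100$. Equivalently, $G_0=\zeta P_V(H)$ for a GUE matrix $H$ with entries of variance $1/D$. As $d\to\infty$, we have $\|H\|\to2$, $\|W_0\|\to1+\sqrt2$ and $\|W_0\|_2^2/d\to1$ in probability \cite[Chapter~6]{AS17}. With $\psi(t)=\min\{1,\max\{0,2-t\}\}$, put
\[
\varphi_1(W)=\psi\Big(\max\Big\{\frac{\|W\|}3,\ 4-\frac{4\|W\|_2}{\sqrt d}\Big\}\Big),\qquad \varphi_2(G)=\psi(4\|G\|).
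\]
Both functions are $4$-Lipschitz for $\|\cdot\|_2$, and $\varphi_1(W_0)=\varphi_2(G_0)=1$ with probability $1-o(1)$. Let $W$ and $G$ be independent, with densities proportional to
\begin{equation}\label{eq:prior}
\varphi_1(W)^4\,e^{-r\|W\|_2^2}\qquad\text{and}\qquad\varphi_2(G)^4\,e^{-D\|G\|_2^2/(2\zeta^2)} .
\end{equation}
Their densities relative to the laws of $W_0$ and $G_0$ are at most $1+o(1)$. In particular, the total variation distances to those laws are $o(1)$. Almost surely,
\begin{equation}\label{eq:support}
\|G\|\le\tfrac12,\qquad\|W\|\le6,\qquad q:=\|W\|_2^2/d\in[\tfrac14,18].
\end{equation}

The next lemma is proved in Appendix~\ref{app:calc}.

\begin{lemma}\label{lem:far}
With probability $1-o(1)$, $\B^2(\rho_{W,G},\sigma_W)\ge c_1\eta$, where $c_1=10^{-6}$.
\end{lemma}

In the \emph{null experiment} the unknown state is $\sigma_W$. In the \emph{alternative experiment} it is $\rho_{W,G}$. The \emph{advantage} of a tester is the absolute difference between its acceptance probabilities in the two experiments. The following claims hold for a small absolute constant $c>0$ and all $d$ above an absolute constant.

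\begin{claim}\label{cl:coll}
A collective tester with $n\le c\min\{d^2,D/\eta^2\}$ copies has advantage at most $1/10$.
\end{claim}

\begin{claim}\label{cl:single}
A single-copy tester with $n\le c\min\{d^3,D^{3/2}/\eta^2\}$ copies has advantage at most $1/10$.
\end{claim}

\subsection{From the Two Claims to the Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g=1$ in the collective model and $g=3/2$ in the single-copy model. Take $\eps_0\le c_1/2$.

Suppose first that $d_A$ is at most a constant. Then $f_g=O(1/\eps)$. Compare $\proj{00}$ with $\rho=(1-\eps)\proj{00}+\eps\proj{11}$, which satisfies $\B^2(\rho,\rho_A\otimes\rho_C)\ge2\eps(1-\eps)\ge\eps$. Both $\rho$ and $\rho_A\otimes\rho_C$ are mixtures that give weight at least $1-2\eps$ to $\proj{00}$. So $\Omega(1/\eps)$ copies are needed.

Now let $d_A$ be large, and set
\[
d=d_A-1,\qquad\eta=\max\Big\{\frac\eps{c_1},\ \frac12\Big(\frac{d_C}{d_A}\Big)^{g/2}\Big\},\qquad m=\frac\eps{c_1\eta}\le1 .
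\]
Then $1/d\le\eta\le1/2$ and $D^g/\eta^2\lesssim d^{2g}$. The relevant claim therefore applies to some integer $n\gtrsim D^g/\eta^2$.

Add a basis vector $|{\perp}\rangle$ to $A$, and replace each state $\rho$ in \eqref{eq:hard} by
\[
\rho^\sharp=m\rho\oplus(1-m)\proj{{\perp}}\otimes\Id/d_C .
\]
The product of the marginals of $\rho_{W,G}^\sharp$ is $\sigma_W^\sharp$. By Fact~\ref{fact:bures} and Lemma~\ref{lem:far}, $\B^2(\rho_{W,G}^\sharp,\sigma_W^\sharp)\ge mc_1\eta=\eps$ with probability $1-o(1)$. A valid tester with $N$ copies thus has advantage at least $1/3-o(1)$ on these states.

We can simulate a copy of $\rho^\sharp$ by using a copy of $\rho$ with probability $m$, and a known state otherwise. Suppose $N\le n/(20m)$. By Markov's inequality, the simulation needs more than $n$ copies with probability at most $1/20$. If we stop it in that event, we obtain a tester with $n$ copies and advantage at least $1/3-1/10-o(1)$. This contradicts the claim. Therefore
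\[
N\gtrsim\frac{D^g}{\eta^2m}=\frac{c_1D^g}{\eta\,\eps}\gtrsim f_g(\eps,d_A,d_C).\qedhere
\]
\end{proof}

\section{Indistinguishability under Collective Measurements}\label{sec:coll}

This section proves Claim~\ref{cl:coll}. The advantage is at most $\frac12\|\bar\rho-\bar\sigma\|_1$, where $\bar\rho=\E\,\rho_{W,G}^{\otimes n}$ and $\bar\sigma=\E\,\sigma_W^{\otimes n}$. At a cost of $o(1)$, we replace $W$ by the Gaussian $W_0$ throughout the section.

Let $\Pi$ be the projector on $A^{\otimes n}$ onto the components with $\ell(\lambda)\le r/2$, extended by the identity on $C^{\otimes n}$. For $T\subseteq[n]$ put
\[
R_T=\E\big[\sigma_W^{\otimes T}\big]\otimes(\Id/D)^{\otimes T^c}.
\]
Each $R_T$ is positive definite and is a linear combination of permutations of the $A$ registers, so it commutes with $\Pi$. The next lemma says that, on the range of $\Pi$, each copy behaves as if it had a maximally mixed component of constant weight.

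\begin{lemma}\label{lem:order}
If $n\le dr$, then $\Pi\bar\sigma\succeq4^{-|T|}\,\Pi R_{T^c}$ for every $T\subseteq[n]$.
\end{lemma}

\begin{proof}
The $C$ registers are maximally mixed throughout, so we omit them. The state $\tau$ is the marginal of a Haar-random pure state on $\mathbb C^d\otimes\mathbb C^r$. Taking the partial trace of the normalized symmetric projector gives
\[
\E\,\tau^{\otimes U}=\frac{\sum_{\pi\in\mathrm{Sym}(U)}r^{\mathrm{cyc}(\pi)}\,\pi}{dr(dr+1)\cdots(dr+|U|-1)},
\]
where $\mathrm{cyc}$ counts cycles. Let $Y_U=\E[\tau^{\otimes U}]\otimes(\Id/d)^{\otimes U^c}$. A new element $i\notin U$ either forms its own cycle or is inserted into an existing one. Hence
\[
Y_{U\cup\{i\}}=\frac{d\,(r+J_{U,i})}{dr+|U|}\,Y_U .
\]
The operators $\Pi$, $J_{U,i}$ and $Y_U\succeq0$ commute. By Fact~\ref{fact:sym}(i), $r+J_{U,i}\succeq r/2$ on the range of $\Pi$. So $\Pi Y_{U\cup\{i\}}\succeq\frac14\Pi Y_U$.

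For $S\subseteq[n]$ and $i\notin S$, set $w_U=(1-\eta)^{|U|}\eta^{|S\setminus U|}$. Then
\[
R_S=\sum_{U\subseteq S}w_UY_U,\qquad R_{S\cup\{i\}}=\sum_{U\subseteq S}w_U\big((1-\eta)Y_{U\cup\{i\}}+\eta Y_U\big).
\]
Thus $\Pi R_{S\cup\{i\}}\succeq\frac14\Pi R_S$. Start from $S=T^c$ and add the elements of $T$ one at a time.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:coll}]
Since $n\le cd^2$, Fact~\ref{fact:sym}(ii) shows that $\Id-\Pi$ has probability $o(1)$ under both $\bar\rho$ and $\bar\sigma$. Write $\Delta=\bar\rho-\bar\sigma$. The gentle measurement lemma \cite{Wat18} gives $\|\Delta\|_1\le\|\Pi\Delta\Pi\|_1+o(1)$.

Let $Q=\Pi\bar\sigma^{-1/2}$. Then $\Pi\Delta\Pi=\bar\sigma^{1/4}(Q^{1/2}\Delta Q^{1/2})\bar\sigma^{1/4}$, and H\"older's inequality with exponents $4,2,4$ yields
\[
\|\Pi\Delta\Pi\|_1^2\le\tr(Q\Delta Q\Delta).
\]
By the independence of $W$ and $G$,
\[
\Delta=\sum_{\varnothing\ne T\subseteq[n]}\Delta_T,\qquad\Delta_T=(\eta/D)^{|T|}\,\E\big[G^{\otimes T}\big]\otimes\E\big[\sigma_W^{\otimes T^c}\big].
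\]
Suppose $i\in T\setminus T'$. Then $Q$ and $\Delta_{T'}$ act as the identity on the register $C_i$, whereas $\tr_{C_i}\Delta_T=0$. Hence $\tr(Q\Delta_TQ\Delta_{T'})=0$ whenever $T\ne T'$.

The function $t\mapsto t^{-1/2}$ reverses the operator order, so Lemma~\ref{lem:order} gives $Q\preceq2^{|T|}R_{T^c}^{-1/2}$. For Hermitian $X$, the quantity $\tr(QXQX)$ is increasing in $Q\succeq0$. Let $G'$ be an independent copy of $G$. Then
\[
\tr(Q\Delta_TQ\Delta_T)\le4^{|T|}\tr\big[(R_{T^c}^{-1/2}\Delta_T)^2\big]=\E\Big(\frac{4\eta^2\tr GG'}D\Big)^{|T|}.
\]
We sum over $T$ and use $|4\eta^2\tr GG'|\le D/4$:
\[
1+\|\Pi\Delta\Pi\|_1^2\le\E\Big(1+\frac{4\eta^2\tr GG'}D\Big)^n\le(1+o(1))\,\E\exp\Big(\frac{4n\eta^2}D\tr G_0G_0'\Big).
\]
The Gaussian expectation equals $\big(1-(4\zeta^2n\eta^2/D^2)^2\big)^{-\dim V/2}$. Since $n\eta^2\le cD$ and $\dim V\le D^2$, it is at most $e^{c^2}$. So $\|\Delta\|_1\le1/5$ for small $c$ and large $d$.
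\end{proof}

\section{Indistinguishability under Single-Copy Measurements}\label{sec:single}

This section proves Claim~\ref{cl:single}, and we assume its bound on $n$ throughout.

\subsection{Transcripts and Two Preliminary Estimates}

By convexity we may fix the internal randomness of the tester. We may also refine each measurement into rank-one elements. In round $t$, the history $h_{t-1}$ then determines two objects:
\begin{itemize}[nosep]
\item a bit $\beta_t$, equal to $1$ if the tester requests the unknown state and to $0$ if it requests the product of the marginals;
\item a probability measure $\mu_t$ on outcomes labelled by unit vectors $x\in\mathbb C^D$, with $\int\proj x\,\mathrm d\mu_t=\Id/D$. The measurement is $D\proj x\,\mathrm d\mu_t$.
\end{itemize}
To a unit vector $x$ we attach the density matrix $X=\tr_C\proj x$ and the numbers
\[
u=\tr(W^\dagger XW),\qquad y=u/q=d\tr(\tau X),\qquad a=(1-\eta)y+\eta,\qquad b=u+\eta .
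\]
In the null experiment, the outcome $x_t$ has density $a$ with respect to $\mu_t$. In the alternative experiment its density is
\[
p_t=a+\beta_t\,\eta\,\langle x|G|x\rangle .
\]
From the definitions and \eqref{eq:support},
\begin{equation}\label{eq:basic}
\int X\,\mathrm d\mu_t=\frac{\Id}d,\qquad\int y\,\mathrm d\mu_t=1,\qquad y\le\min\{144,d\},\qquad p_t\ge\frac a2\ge\frac b{72}.
\end{equation}
All expectations below refer to the joint law of $W$, $G$ and the history in the \emph{alternative} experiment. The central quantity is
\[
\Gamma=\max_{1\le t\le n}\Gamma_t,\qquad\Gamma_t=\E\int b^{-2}\,\mathrm d\mu_t .
\]
Trivially $\Gamma\le\eta^{-2}$, and a tester that knew the kernel of $\tau$ could attain this order. We will show that $\Gamma\lesssim1$.

\begin{lemma}\label{lem:povm}
Let $\mu$ be a probability measure on $k$-dimensional density matrices $Y$ with $\int Y\,\mathrm d\mu=\Id/k$. For Hermitian $H$, $j\in\{2,4\}$ and a real function $f$,
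\[
\int(\tr YH)^j\,\mathrm d\mu\le\frac{\|H\|_j^j}k,\qquad\Big\|\int fY\,\mathrm d\mu\Big\|_2^2\le\frac1k\int f^2\,\mathrm d\mu .
\]
\end{lemma}

\begin{proof}
Jensen's inequality gives $(\tr YH)^j\le\tr YH^j$, which proves the first bound. For the second, take $H=\int fY\,\mathrm d\mu$. Then $\|H\|_2^2=\int f\tr(YH)\,\mathrm d\mu\le(\int f^2\,\mathrm d\mu)^{1/2}\|H\|_2/\sqrt k$.
\end{proof}

The next lemma is the fourth-moment case of the noncommutative Burkholder inequality \cite{JX03}. A direct proof is in Appendix~\ref{app:calc}.

\begin{lemma}\label{lem:martingale}
Let $\xi_1,\dots,\xi_n$ be bounded Hermitian martingale differences for a filtration $(\mathcal F_s)$. Suppose that $\E\big\|\E[\xi_s^2\mid\mathcal F_{s-1}]\big\|_2^2\le v$ and $\E\tr\xi_s^4\le z$ for all $s$. Then $\E\|\sum_{s\le t}\xi_s\|_4^4\le64n^2v+6nz$ for all $t\le n$.
\end{lemma}

\subsection{Bounding the Scores}

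Let $\mathcal L_t=\prod_{s\le t}p_s(x_s)$. Given $h_t$, the posterior density of $(W,G)$ is proportional to $\mathcal L_t$ times the two densities in \eqref{eq:prior}. It is Lipschitz and compactly supported, so integration by parts produces no boundary terms. The gradients of its logarithm in $W$ and in $G$ are
\begin{equation}\label{eq:gradients}
-2rW+S_t\qquad\text{and}\qquad-\frac D{\zeta^2}G+S_t',
\end{equation}
where $S_t=\nabla_W\log(\varphi_1^4\mathcal L_t)$ and $S_t'=\nabla_G\log(\varphi_2^4\mathcal L_t)$.

\begin{lemma}\label{lem:scores}
For $0\le t\le n$,
\[
\E\|S_t\|_4^4\lesssim1+\Gamma\Big(\frac{n^2}d+\frac n\eta\Big),\qquad
\E\|S_t'\|_4^4\lesssim1+\eta^4\,\Gamma\Big(\frac{n^2}D+\frac n\eta\Big).
\]
\end{lemma}

\begin{proof}
We have $\nabla_Wy=\frac2q(X-y\,\Id/d)W$ and $\nabla_G\langle x|G|x\rangle=P_V(\proj x-\Id/D)$. Let $X_s$ and $y_s$ be the values attached to $x_s$. Then
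\[
S_t=\frac{4\nabla\varphi_1}{\varphi_1}+\frac{2(1-\eta)}q\Big(\sum_{s\le t}\xi_s\Big)W,\qquad
S_t'=\frac{4\nabla\varphi_2}{\varphi_2}+\eta\,P_V\Big(\sum_{s\le t}\xi_s'\Big),
\]
where
\[
\xi_s=\frac{X_s-y_s\Id/d}{p_s(x_s)},\qquad\xi_s'=\beta_s\,\frac{\proj{x_s}-\Id/D}{p_s(x_s)} .
\]
The cut-off terms satisfy $\E\|\nabla\varphi_i/\varphi_i\|_2^4\lesssim1$. Indeed, $\|\nabla\varphi_i\|_2\le4$, and the factor $\varphi_i^4$ in \eqref{eq:prior} cancels the denominator.

Let $\mathcal F_s$ be generated by $W$, $G$ and $h_s$. By \eqref{eq:basic},
\[
\E[\xi_s\mid\mathcal F_{s-1}]=\int(X-y\,\Id/d)\,\mathrm d\mu_s=0 .
\]
Put $Y=(X+\Id/d)/2$. This is a density matrix with $\mu_s$-mean $\Id/d$, and
\[
(X-y\,\Id/d)^2\preceq X+y^2\Id/d^2\preceq288\,Y .
\]
Hence $0\preceq\E[\xi_s^2\mid\mathcal F_{s-1}]\preceq288\int p_s^{-1}Y\,\mathrm d\mu_s$. Lemma~\ref{lem:povm} and \eqref{eq:basic} give
\[
\E\big\|\E[\xi_s^2\mid\mathcal F_{s-1}]\big\|_2^2\lesssim\frac1d\,\E\int p_s^{-2}\,\mathrm d\mu_s\lesssim\frac\Gamma d,\qquad
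\E\tr\xi_s^4\lesssim\E\int p_s^{-3}\,\mathrm d\mu_s\lesssim\frac\Gamma\eta .
\]
The same argument applies to $\xi_s'$, with $\proj x$, $1$ and $D$ in place of $X$, $y$ and $d$. Now apply Lemma~\ref{lem:martingale}, and use $\|W\|/q\le24$ and the norm bound on $P_V$.
\end{proof}

\subsection{The Tester Does Not Find the Kernel}

Lemma~\ref{lem:scores} bounds the score in terms of $\Gamma$. We now bound $\Gamma$ in terms of the score. Below $cd^3$ copies, the two estimates together force $\Gamma$ to be bounded.

\begin{lemma}\label{lem:kernel}
If $c$ is small enough, then $\Gamma\lesssim1$, with an implied constant that does not depend on $c$.
\end{lemma}

\begin{proof}
Fix $t$ and the history $h=h_{t-1}$. This fixes $\mu_t$. Write $S=S_{t-1}$. For a fixed unit vector $x$, consider the smooth vector field
\[
\Phi(W)=\frac{XW}{b^2}=\frac{XW}{(\tr(W^\dagger XW)+\eta)^2}
\]
on the real space $\mathbb C^{d\times r}$. The real-linear map $W\mapsto XW$ has trace $2r\tr X=2r$. Also $\nabla b=2XW$, and $\|XW\|_2^2\le u\le b$ because $X^2\preceq X$. For $r\ge4$ we get
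\[
\operatorname{div}\Phi=\frac{2r}{b^2}-\frac{4\|XW\|_2^2}{b^3}\ge\frac r{b^2}.
\]
Integrating by parts under the posterior, using \eqref{eq:gradients}, gives
\[
\E[\operatorname{div}\Phi\mid h]=\E[\langle\Phi,\,2rW-S\rangle\mid h].
\]
Here $\langle\Phi,W\rangle=u/b^2\le1/b$. By Cauchy--Schwarz, $|\langle XW,S\rangle|\le u^{1/2}(\tr XSS^\dagger)^{1/2}$. Therefore
\[
\E[b^{-2}\mid h]\le2\,\E[b^{-1}\mid h]+\frac1r\,\E\big[b^{-3/2}(\tr XSS^\dagger)^{1/2}\bigm|h\big].
\]
The measure $\mu_t$ depends only on $h$, so we may integrate this inequality over $x\sim\mu_t$ and then average over $h$. Lemma~\ref{lem:povm} gives $\int(\tr XSS^\dagger)^2\,\mathrm d\mu_t\le\|S\|_4^4/d$. Apply Cauchy--Schwarz to the first term, and H\"older's inequality with exponents $4/3$ and $4$ to the second:
\[
\Gamma_t\le2\,\Gamma_t^{1/2}+\Gamma_t^{3/4}\Big(\frac{\E\|S\|_4^4}{d\,r^4}\Big)^{1/4}.
\]
One of the two terms on the right is at least $\Gamma_t/2$. So $\Gamma_t\le16\max\{1,\ \E\|S\|_4^4/(dr^4)\}$.

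Now take the maximum over $t$ and apply Lemma~\ref{lem:scores}. Since $n\le cd^3$ and $\eta\ge1/d$, there is an absolute constant $K$ with
\[
\Gamma\le K+K\,\Gamma\Big(\frac{n^2}{d^6}+\frac n{\eta d^5}\Big)\le K+2Kc\,\Gamma .
\]
As $\Gamma$ is finite, $c\le1/(4K)$ implies $\Gamma\le2K$.
\end{proof}

\subsection{Bounding the Relative Entropy}

\begin{proof}[Proof of Claim~\ref{cl:single}]
Let $\mathsf P_1$ and $\mathsf P_0$ be the laws of $(W,h_n)$ in the alternative and null experiments. In other words, we reveal $W$ after the last measurement. The advantage is at most the total variation distance between these laws.

Put $\widehat G_t=\E[G\mid W,h_t]$. The $G$-gradient in \eqref{eq:gradients} has mean zero given $(W,h_t)$, so
\[
\widehat G_t=\frac{\zeta^2}D\,\E[S_t'\mid W,h_t].
\]
By Jensen's inequality, Lemmas~\ref{lem:scores} and~\ref{lem:kernel}, and the bound $n\eta^2\le D^{3/2}$,
\begin{equation}\label{eq:mean}
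\E\|\widehat G_t\|_4^4\lesssim\frac1{D^4}\Big(1+\frac{\eta^4n^2}D+\eta^3n\Big)\lesssim\frac1{D^2}.
\end{equation}

The matrix $W$ has the same law in both experiments. Given $(W,h_{t-1})$, the outcome $x_t$ has $\mu_t$-density $a$ under $\mathsf P_0$, and $a+\beta_t\eta\langle x|\widehat G_{t-1}|x\rangle$ under $\mathsf P_1$. We use the chain rule, bound each relative entropy by the $\chi^2$-divergence, and apply Cauchy--Schwarz with Lemma~\ref{lem:povm} and \eqref{eq:basic}:
\[
\KL(\mathsf P_1\|\mathsf P_0)\le\eta^2\sum_{t=1}^n\E\int\frac{\langle x|\widehat G_{t-1}|x\rangle^2}a\,\mathrm d\mu_t
\lesssim\eta^2\sum_{t=1}^n\Big(\frac{\E\|\widehat G_{t-1}\|_4^4}D\Big)^{1/2}\Gamma^{1/2}.
\]
By \eqref{eq:mean} and Lemma~\ref{lem:kernel}, the right side is $O(n\eta^2/D^{3/2})=O(c)$. For small $c$, Pinsker's inequality bounds the advantage by $1/10$.
\end{proof}

\section*{Conclusion}

We have shown the following.
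\begin{enumerate}[label=(\roman*)]
\item Quantum MI testing has sample complexity $\widetilde\Theta(f_1)$ with collective measurements. For a gap in fidelity, the complexity is $\Theta(f_1)$.
\item The single-copy testers of \cite{SST26} for MI and for equivalence are optimal up to logarithmic factors, among all adaptive testers.
\end{enumerate}
For small $\eps$, the classical bound \eqref{eq:classical} and the two quantum bounds all have the form $(d_A^3d_C)^{g/2}/\eps$, with $g=\frac12,1,\frac32$. In each model this is the geometric mean of the cost $d_A^{2g}/\eps$ of learning the larger marginal and the cost $(d_Ad_C)^g/\eps$ of testing against a known reference.

\subsection*{Open Questions}
\begin{enumerate}[label=(\roman*)]
\item Our lower bounds contain no logarithmic factors. Which of the logarithms in Theorem~\ref{thm:reduction} and in the single-copy upper bounds are necessary?
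\item How does the complexity pass from $f_{3/2}$ to $f_1$ when $k$ copies may be measured jointly?
\item Is the single-copy rate attainable when $A$ and $C$ must be measured separately, with only classical communication between them?
\end{enumerate}

\appendix
\section{Calculations}\label{app:calc}

\subsection{Remaining Proof from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
The variational formula \eqref{eq:chi} gives $\chi_{\omega'}\le\chi_{\kappa\omega}=\chi_\omega/\kappa$, which is (i).

For (ii), let $T=Q^{-1/2}(Q^{1/2}PQ^{1/2})^{1/2}Q^{-1/2}\succeq0$, so that $P=TQT$. Put $L=T-\Id$. Fact~\ref{fact:bures} gives $\B^2(P,Q)\le\|T\sqrt Q-\sqrt Q\|_2^2=\tr QL^2$. Also
\[
\tr(P-Q)L=\tr QL^2(T+\Id)\ge\tr QL^2 .
\]
Substituting this $L$ into \eqref{eq:chi} yields $\chi_Q(P-Q)\ge\tr QL^2$.
\end{proof}

\subsection{Remaining Proof from Section~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
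Fix $W$, and choose a subspace $E\subseteq\ker\tau$ of dimension $k=d-r\ge d/2$. Let $G_E$ be the compression of $G$ to $E\otimes\mathbb C^{d_C}$. Its eigenvalues $\lambda_j$ lie in $[-\frac12,\frac12]$. Pinch both states with respect to this subspace and its complement, and drop the complementary block. By Fact~\ref{fact:bures},
\[
\B^2(\rho_{W,G},\sigma_W)\ge\frac\eta D\,\B^2(\Id+G_E,\Id)=\frac\eta D\sum_j\big(\sqrt{1+\lambda_j}-1\big)^2\ge\frac\eta{5D}\|G_E\|_2^2 .
\]
The matrices in $V$ supported on $E\otimes\mathbb C^{d_C}$ form a subspace $V_E$ of dimension $(k^2-1)(d_C^2-1)\ge D^2/8$. The norm $\|G_E\|_2$ is at least the norm of the projection of $G$ onto $V_E$. For $G_0$, the squared norm of this projection is $\zeta^2/D$ times a chi-squared variable with $\dim V_E$ degrees of freedom. By Chebyshev's inequality, it is at least $\zeta^2D/16$ with probability $1-o(1)$. The same then holds for $G$. Finally, $\zeta^2/80\ge c_1$.
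\end{proof}

\subsection{Remaining Proof from Section~\ref{sec:single}}

\begin{proof}[Proof of Lemma~\ref{lem:martingale}]
For Hermitian $M$ and $\xi$,
\[
\tr(M+\xi)^4=\tr M^4+4\tr M^3\xi+4\tr M^2\xi^2+2\tr M\xi M\xi+4\tr M\xi^3+\tr\xi^4 .
\]
Cauchy--Schwarz gives $|\tr M\xi M\xi|\le\tr M^2\xi^2$ and $4|\tr M\xi^3|\le2\tr M^2\xi^2+2\tr\xi^4$. Take $M=\sum_{s<t}\xi_s$ and $\xi=\xi_t$, so that the term linear in $\xi$ has mean zero. With $e_t=\E\|\sum_{s\le t}\xi_s\|_4^4$, we obtain
\[
e_t\le e_{t-1}+8\,\E\tr\big(M^2\,\E[\xi_t^2\mid\mathcal F_{t-1}]\big)+3z\le e_{t-1}+8\sqrt{e_{t-1}v}+3z .
\]
Hence $e_*=\max_{t\le n}e_t$ satisfies $e_*\le8n\sqrt{e_*v}+3nz\le e_*/2+32n^2v+3nz$. Rearranging proves the lemma.
\end{proof}

\end{document}
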